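# A short proof of local energy decay, with the sharp rate, for time-periodic wave equations in even dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kian proved that in even dimensions $n\ge4$ the cut-off propagator of a wave equation with a time-periodic metric is $O(t^{-1}\ln^{-2}t)$, assuming non-trapping and a condition on the cut-off resolvent of the monodromy operator. We give a short elementary proof, based on differentiating the resolvent identity once. It does not use the non-trapping assumption, and it gives the rate $O(t^{1-n})$, which we show is exact.

## 1. Results

### Setting

Let $n\ge4$ be even and write $B_r=\{x\in\mathbb R^n:|x|\le r\}$. Consider

$$u_{tt}-\operatorname{div}_x\big(a(t,x)\nabla_xu\big)=0,\qquad (u,u_t)|_{t=s}=f=(f_1,f_2).\tag{1}$$

The coefficient $a$ is smooth, uniformly positive, $T$-periodic in $t$, and equal to $1$ for $|x|\ge\rho$. It may be a scalar or a real symmetric matrix.

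Let $\mathcal H=\dot H^1(\mathbb R^n)\times L^2(\mathbb R^n)$. All operator norms are taken on $\mathcal H$. Let $U(t,s)f=(u,u_t)(t)$ be the propagator of (1), and let $U_0(t)$ be the unitary group of the free equation $a=1$. Put

$$M=U(T,0),\qquad M_0=U_0(T),\qquad W=M-M_0 .$$

### Previously known results

Kian [K1] uses two hypotheses.

**(H1)** The metric is non-trapping: null bicharacteristics starting over a given ball leave any larger ball after a uniformly bounded time.

**(H2)** For $\psi_1,\psi_2\in C_0^\infty(\mathbb R^n)$ equal to $1$ on $B_{\rho+1+3T}$, the cut-off resolvent
$$R(\theta)=\psi_1(M-e^{-i\theta})^{-1}\psi_2,$$
defined for large $\operatorname{Im}\theta$, extends holomorphically to $\operatorname{Im}\theta>0$ and continuously to $\{\operatorname{Im}\theta\ge0\}\setminus2\pi\mathbb Z$. Moreover $\limsup_{\theta\to0,\ \operatorname{Im}\theta>0}\|R(\theta)\|<\infty$.

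The main result of [K1] is the following.

**Theorem K** ([K1, Theorem 1]). *Assume (H1) and (H2), and let $\chi,\psi\in C_0^\infty$ be supported in $B_{\rho+1}$. Then*
$$\|\chi U(t,s)\psi\|\le\frac{C}{(t-s+1)\ln^2(t-s+e)}\qquad\text{for all }t\ge s .$$

The proof in [K1] rests on Vainberg's theory of time-periodic problems [Va2]. It uses:

- propagation of singularities and a parametrix;
- the Fourier–Bloch–Gelfand transform;
- meromorphic continuation by Fredholm theory;
- an expansion in powers of $\theta$ and $\log\theta$ at $\theta=0$, followed by a contour deformation.

Petkov [P] had earlier used Vainberg's theory for time-periodic potentials. Kian obtained the same rate, by the same general method, for moving obstacles [K2] and for exponentially decaying potentials [K3]. I know of no other proof of Theorem K, and of no better rate under its hypotheses.

For time-independent non-trapping metrics the rate $t^{1-n}$ is classical [Va1]. In the time-independent setting, Vodev [Vo] showed that uniform local energy decay is equivalent to a resolvent bound.

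### What is new

For small $|z|$ define
$$S(z)=z(I-zM)^{-1}=\sum_{k\ge1}z^kM^{k-1},$$
and define $S_0(z)$ in the same way from $M_0$. We use only the following hypothesis.

**(B)** For some $\psi_1,\psi_2\in C_0^\infty$ equal to $1$ on $B_{\rho+T}$, the function $\psi_1S(z)\psi_2$ extends to a bounded holomorphic function on the disc $\mathbb D=\{|z|<1\}$.

**Theorem 1.** *Assume (B). For all $\chi,\psi\in C_0^\infty(\mathbb R^n)$ there is a constant $C$ such that*
$$\|\chi U(t,s)\psi\|\le C(1+t-s)^{1-n}\qquad\text{for all }t\ge s .$$

**Theorem 1 implies Theorem K.** Since $n\ge4$ and $\ln(\tau+e)\le1+\tau$ for $\tau\ge0$, we only need to check that (H2) implies (B).

For large $\operatorname{Im}\theta$ we have $R(\theta)=-\psi_1S(e^{i\theta})\psi_2$. By the identity theorem, $R$ is $2\pi$-periodic on the whole upper half-plane. It therefore defines a holomorphic extension of $\psi_1S\psi_2$ to $\mathbb D$.

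For $A$ large, $R$ is bounded on $\operatorname{Im}\theta\ge A$ by the power series. For $\varepsilon$ small, it is bounded on $\{|\theta|<\varepsilon,\ \operatorname{Im}\theta>0\}$ by the $\limsup$ condition. By continuity, it is bounded on the compact set
$$\{|\operatorname{Re}\theta|\le\pi,\ \ 0\le\operatorname{Im}\theta\le A,\ \ |\theta|\ge\varepsilon\}.$$
Periodicity now gives (B). ∎

Thus Theorem 1 removes (H1), allows arbitrary cut-offs, and improves the rate. Removing (H1) is consistent with the existence of trapping metrics with growing local energy. Hypothesis (B) bounds an operator norm on the whole energy space, and such metrics violate it.

The new rate is exact for every metric satisfying (B). Define
$$P_{\chi,\psi}f=\Big(\chi\int\psi f_2\,dx,\ 0\Big),\qquad c_n=(-1)^{n/2-1}\,\frac{1\cdot3\cdots(n-3)}{(2\pi)^{n/2}} .$$

**Theorem 2.** *Under the assumptions of Theorem 1,*
$$\big\|\chi U(t,s)\psi-c_n(t-s)^{1-n}P_{\chi,\psi}\big\|\le C(t-s)^{-n}\qquad\text{for }t-s\ge T .$$

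Sections 2–4 prove Theorem 1. Section 5 proves Theorem 2, which is not needed for Theorem K.

### Sources of the ideas

The localization of $W$ and the resolvent identity appear in [K1, §2], where they are used in odd dimensions to identify resonances. Lemma 3 below is a variant of the weighted Wiener lemmas of operator renewal theory, due to Sarig [S] and Gouëzel [G, §4]. Differentiating a generating function to gain a power of decay is a classical device in renewal theory; see for example [CNW]. No result from these papers is assumed.

## 2. Two facts about the wave equation

We use the following textbook material.

* Problem (1) is well posed in $\mathcal H$, and data in the dense subspace $C_0^\infty\times C_0^\infty$ give smooth solutions. Uniqueness gives $U(t,\tau)U(\tau,s)=U(t,s)$ and $U(t+T,s+T)=U(t,s)$. Since $a_t$ is bounded, the energy inequality gives
$$\sup_{0\le t-s\le T}\|U(t,s)\|<\infty.\tag{2}$$
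* By the Sobolev embedding $\dot H^1\subset L^{2n/(n-2)}$, multiplication by $\varphi\in C_0^\infty$ is bounded on $\mathcal H$, and $\|\varphi f_1\|_{L^1}+\|\varphi f_2\|_{L^1}\le C\|f\|_{\mathcal H}$.
* *Unit speed* [E, §2.4.3]. A smooth solution of the free equation on a cone $\{(\tau,x):s\le\tau\le t,\ |x-x_0|\le t-\tau\}$ vanishes there if its Cauchy data vanish on the base.
* *Poisson's formula* [E, §2.4.1]. For $n$ even, the free solution with data $(0,g)$ at time $0$ is
$$(2\pi)^{-n/2}\,(t^{-1}\partial_t)^{(n-2)/2}\int_{|x-y|<t}\frac{g(y)\,dy}{\sqrt{t^2-|x-y|^2}} .$$
Its time derivative is the solution with data $(g,0)$.

**Lemma 1 (localization).** *Let $r\ge\rho$. Let $\chi\in C_0^\infty$ be supported in $B_r$, and let $\varphi\in C_0^\infty$ equal $1$ on $B_{r+T}$. Then*
$$W=\varphi W=W\varphi,\tag{3}$$
*and for $0\le t-s\le T$,*
$$\chi U(t,s)=\chi U(t,s)\varphi,\qquad U(t,s)\chi=\varphi U(t,s)\chi.\tag{4}$$

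*Proof.* Let $0\le t-s\le T$ and put $D=U(t,s)-U_0(t-s)$. By density it suffices to consider data $f\in C_0^\infty\times C_0^\infty$.

The difference of the perturbed and free solutions has zero data and solves the free equation in $|x|>\rho$. By unit speed, it vanishes for $|x|>\rho+T$ during the time interval $[s,s+T]$. Hence $D=\varphi D$.

The free solution with data $(1-\varphi)f$ vanishes on $[s,s+T]\times B_r$. Since $a=1$ outside $B_r$, it also solves the perturbed equation during this interval. Hence $D=D\varphi$.

Taking $(t,s)=(T,0)$ gives (3). The identities (4) hold with $D$ in place of $U(t,s)$ by what we just proved, and with $U_0(t-s)$ in its place by unit speed. Adding the two gives (4). ∎

**Lemma 2 (free decay).** *For $\varphi\in C_0^\infty$ and $t\ge0$, we have $\|\varphi U_0(t)\varphi\|\le C(1+t)^{1-n}$.*

*Proof.* Let $\operatorname{supp}\varphi\subset B_L$. Since $U_0(t)$ is unitary, we may assume $t\ge4L$. By density we may take $f\in C_0^\infty\times C_0^\infty$.

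For $x,y\in B_L$ we have $|x-y|\le t/2$, so we can differentiate under the integral in Poisson's formula. On $B_L$, the free solution with data $\varphi f$ is therefore
$$u(t,x)=\int\big[\partial_tE(t,x-y)f_1(y)+E(t,x-y)f_2(y)\big]\varphi(y)\,dy,\tag{5}$$
where $E(t,x)=c_n(t^2-|x|^2)^{(1-n)/2}$.

By homogeneity, $\partial_{t,x}^\alpha E=O(t^{1-n-|\alpha|})$ on $|x|\le t/2$. So $u$, $\nabla u$ and $u_t$ are bounded by $Ct^{1-n}\|f\|_{\mathcal H}$ on $B_L$, which proves the lemma. ∎

## 3. A lemma on power series

If $i+j+l=k$, then one of the three indices is at least $k/3$. Hence any nonnegative sequence $(b_j)_{j\ge0}$ satisfies
$$\sum_{i+j+l=k}b_ib_jb_l\ \le\ 3\Big(\sum_{j\le k}b_j\Big)^2\sup_{j\ge k/3}b_j.\tag{6}$$

**Lemma 3.** *Let $W$ be a bounded operator. Let $F(z)=\sum_{k\ge1}F_kz^k$ and $G(z)=\sum_{k\ge1}G_kz^k$ be operator-valued holomorphic functions on $\mathbb D$ such that*
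$$G-F=FWG=GWF.\tag{7}$$
*Suppose that $G$ is bounded on $\mathbb D$ and that $\|F_k\|=O(k^{-m})$ for an integer $m\ge3$. Then $\|G_k\|=O(k^{-m})$.*

*Proof.* Differentiating $G=F+FWG$ gives $(I-FW)G'=F'(I+WG)$. By (7),
$$(I+GW)(I-FW)=I+(G-F-GWF)W=I.$$
Multiplying the differentiated equation on the left by $z(I+GW)$, we obtain
$$zG'=(I+GW)\;zF'\;(I+WG).\tag{8}$$

The right side is bounded on $\mathbb D$, because $G$ is bounded and $\sum k\|F_k\|<\infty$. The coefficient of $z^k$ on the left is $kG_k$, so Cauchy's inequality gives
$$\|G_k\|=O(k^{-1}).$$

Put $b_0=1$ and $b_j=\|G_j\|+j^{1-m}$ for $j\ge1$. In each of the three factors on the right of (8), the coefficient of $z^j$ has norm at most $Cb_j$. Comparing coefficients and using (6), we get
$$k\|G_k\|\le C\Big(\sum_{j\le k}b_j\Big)^2\sup_{j\ge k/3}b_j.\tag{9}$$

Since $b_j=O(j^{-1})$, inequality (9) gives $\|G_k\|=O\big(k^{-2}\ln^2(k+1)\big)$. Hence $\sum b_j<\infty$, and (9) becomes
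$$k\|G_k\|\le C\sup_{j\ge k/3}\big(\|G_j\|+j^{1-m}\big).$$
So if $\|G_k\|=O(k^{-\alpha})$ with $1\le\alpha\le m-1$, then $\|G_k\|=O(k^{-\alpha-1})$. Applying this for $\alpha=1,\dots,m-1$ completes the proof. ∎

## 4. Proof of Theorem 1

Choose $r\ge\rho$ such that $\chi$ and $\psi$ are supported in $B_r$. Choose $\varphi\in C_0^\infty$ equal to $1$ on $B_{r+T}$. For small $|z|$ put $F=\varphi S_0\varphi$ and $G=\varphi S\varphi$. Their Taylor coefficients are
$$F_k=\varphi M_0^{k-1}\varphi,\qquad G_k=\varphi M^{k-1}\varphi\qquad(k\ge1).$$

**Step 1: multiples of the period.** By Lemma 2, $\|F_k\|=O(k^{1-n})$. In particular $F$ is holomorphic and bounded on $\mathbb D$.

For small $|z|$, the resolvent identity reads
$$S-S_0=S_0WS=SWS_0.$$
Multiply it on both sides by $\varphi$ and use $W=\varphi W\varphi$. This gives (7) near $z=0$, and hence
$$G=F+FWF+F\,(WGW)\,F.$$
Identity (3) holds for each of $\varphi,\psi_1,\psi_2$, so
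$$WGW=WSW=W(\psi_1S\psi_2)W.$$
By (B) and the last two formulas, $G$ extends to a bounded holomorphic function on $\mathbb D$. By the identity theorem, (7) holds on all of $\mathbb D$. Lemma 3 with $m=n-1\ge3$ now gives
$$\|G_k\|\le Ck^{1-n}.\tag{10}$$

**Step 2: arbitrary times.** For $0\le t-s\le T$ the estimate follows from (2). For $t-s\ge T$, put
$$p=\lceil s/T\rceil,\qquad q=\lfloor t/T\rfloor,\qquad k=q-p+1.$$
Then $k\ge1$ and $|t-s-kT|\le T$, so $k\ge(t-s)/(2T)$. Both $t-qT$ and $pT-s$ lie in $[0,T)$.

By periodicity, $U(t,s)=U(t,qT)M^{k-1}U(pT,s)$. Using (4), we find
$$\chi U(t,s)\psi=\chi U(t,qT)\;G_k\;U(pT,s)\psi.\tag{11}$$
By (2), the outer factors are bounded uniformly in $t$ and $s$. By (10), the middle factor is $O((t-s)^{1-n})$. This proves Theorem 1, and with it Theorem K. ∎

**Remark.** The conclusion of Theorem 1 makes the series for $\psi_1S(z)\psi_2$ converge absolutely on $\overline{\mathbb D}$, for any cut-offs. As observed in [K1], such convergence implies (H2). So (B), (H2) and the conclusion of Theorem 1 are equivalent.

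## 5. Proof of Theorem 2

Keep the notation of Section 4. Put $\Phi=(\varphi,0)$ and $P=P_{\varphi,\varphi}$, so that $Pf=\big(\int\varphi f_2\big)\Phi$. We first show that
$$WP=PW=0,\qquad \chi U(t,qT)\,P\,U(pT,s)\psi=P_{\chi,\psi}.\tag{12}$$

Let $0\le\tau-\sigma\le T$. By unit speed, the free solution with data $\Phi$ at time $\sigma$ equals $1$ on $[\sigma,\sigma+T]\times B_r$. Its gradient vanishes wherever $a\ne1$, so it also solves the perturbed equation during this interval. Hence
$$W\Phi=0,\qquad \chi U(\tau,\sigma)\Phi=(\chi,0).$$

Next, smooth compactly supported data give solutions that are compactly supported in $x$, by Lemma 1. Both equations are in divergence form, so both conserve $\int u_t\,dx$. By (3), (4) and density, every $f\in\mathcal H$ therefore satisfies
$$\int\varphi\,(Wf)_2=0,\qquad \int\varphi\,\big(U(\tau,\sigma)\psi f\big)_2=\int\psi f_2 .$$
The last two displays give (12).

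In formula (5) we have $E(t,x-y)=c_nt^{1-n}+O(t^{-1-n})$, and every derivative of $E$ of positive order is $O(t^{-n})$. Thus
$$\varphi U_0(t)\varphi=c_nt^{1-n}P+O(t^{-n})\qquad(t\to\infty).$$
Put $h_k=c_n(kT)^{1-n}$ and $h(z)=\sum_{k\ge1}h_kz^k$. Then $\|F_k-h_kP\|=O(k^{-n})$.

By (12), $(I+GW)P(I+WG)=P$. Subtracting $zh'P$ from both sides of (8) gives
$$z(G-hP)'=(I+GW)\;z(F-hP)'\;(I+WG).$$
In each of the three factors on the right, the coefficient of $z^j$ is $O((1+j)^{1-n})$. For the outer factors this is (10). By (6), the same bound holds for the product. Therefore
$$\|G_k-h_kP\|=O(k^{-n}).$$

Inserting this in (11) and using (12), we obtain
$$\chi U(t,s)\psi=c_n(kT)^{1-n}P_{\chi,\psi}+O(k^{-n}).$$
Since $|t-s-kT|\le T$, Theorem 2 follows. ∎

If neither $\chi$ nor $\psi$ vanishes identically, then $P_{\chi,\psi}\ne0$. So the exponent in Theorem 1 cannot be improved for any metric satisfying (B).
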